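\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\lf}{\mathfrak l}
\newcommand{\qf}{\mathfrak q}
\newcommand{\uf}{\mathfrak u}
\newcommand{\tf}{\mathfrak t}
\newcommand{\CC}{\mathfrak C}
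\newcommand{\XX}{\mathfrak X}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\NN}{\mathcal N}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Irreducible components of the commuting variety of reductive\\ symmetric Lie algebras and generic reducedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulois found all symmetric Lie algebras with a reducible commuting variety. He conjectured that the irreducible components always come from rigid pairs or, equivalently, that the commuting scheme is generically reduced. We show that this fails for $(\sln_8,\sln_3\oplus\sln_5\oplus\tf_1)$, and we determine exactly the symmetric Lie algebras for which it holds. The counterexamples form explicit families of types AIII, CII and DIII. Along the way, we obtain all irreducible components in the exceptional types, and infinite families of components in the classical ones.
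\end{abstract}

\section{Introduction and Notation}
We work over an algebraically closed field $\K$ of characteristic zero. Let $\g=\kk\oplus\pp$ be a reductive symmetric Lie algebra and let $K$ be the connected subgroup of the adjoint group corresponding to $\kk$. Centralizers are denoted by exponents, as in $\pp^x$ or $\kk^{x,y}$, and $\NN$ is the nilpotent cone of $[\g,\g]$. A semisimple element $s\in\pp$ defines the \emph{reduced $\pp$-Levi} $\g_s=[\g^s,\g^s]=\kk_s\oplus\pp_s$. We write $\cc_s$ for the intersection of $\pp$ with the centre of $\g^s$. Simple symmetric Lie algebras are named after Cartan, and ``type 0'' means $(\g'\oplus\g',\g')$. For $p\le q$, we put
\[
\mathrm{AIII}(p,q)=(\sln_{p+q},\sln_p\oplus\sln_q\oplus\tf_1),\quad
\mathrm{CII}(p,q)=(\spn_{2p+2q},\spn_{2p}\oplus\spn_{2q}),\quad
\mathrm{DIII}(n)=(\so_{2n},\gl_n).
\]

The equation $[x,y]=0$ defines the commuting scheme $\XX\subset\pp\times\pp$. Its underlying variety $\CC$ is the union of the finitely many irreducible subsets
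\[
\CC(s,n)=\overline{K.\big((\cc_s+n)\times\pp^{s+n}\big)},\qquad \dim\CC(s,n)=\dim\pp+\dim\cc_s,
\]
where $s\in\pp$ is semisimple and $n\in\pp_s$ is nilpotent, cf.\ \cite[\S2.2]{Bu2}. A generic $s$ gives the component $\CC_0$ of maximal dimension.

The variety $\CC$ is irreducible in type 0 \cite{Ri}. The other cases were studied in \cite{Pa1,Pa2,PY}, and the classification was completed by Bulois \cite[Theorem 4.2.2]{Bu2}: for simple $(\g,\kk)$, it is reducible exactly in types AIII ($p\ne q$), CII ($p\neq q$ or $p\ge3$), DIII ($n\ne1,2,4$), EIII, EVI, EVII, EIX and FII. His proof rests on \emph{rigid pairs}, that is, commuting pairs $(x,y)$ with $[\kk^x,y]=\pp^x$. He showed that $\CC(s,n)$ is a component whenever $n$ belongs to a rigid pair of $\g_s$, and conjectured the converse:
\begin{equation}\tag{$\mathcal S$}\label{S}
\text{if $\CC(s,n)$ is an irreducible component of $\CC$, then $n$ belongs to a rigid pair of $\g_s$.}
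\end{equation}
This is equivalent to $\XX$ being generically reduced \cite[Proposition 4.3.3]{Bu2}.

When $\CC$ is reducible, its components are known in rank one \cite{Pa2} and for $\mathrm{AIII}(2,4)$ \cite{Bu2}. There are at least $2\min(2p,q)-2p+1$ of them for $\mathrm{AIII}(p,q)$ \cite[Proposition 4.4]{PY}. The recent paper \cite{Pt} deals with components of maximal dimension. It follows from \cite[\S8]{BLLT} that $\XX$ is not reduced in type FII, although \eqref{S} holds there. To our knowledge, \eqref{S} has remained open. We settle it in every case.

\begin{main}
Let $(\g,\kk)$ be simple. Then $\XX$ is generically reduced, i.e.\ \eqref{S} holds, if and only if $(\g,\kk)$ is none of the following:
\begin{itemize}
\item $\mathrm{AIII}(p,q)$ with $q\ge p+2$, and either $p\ge5$ or $q<2p$;
\item $\mathrm{CII}(p,q)$ with $p\ge5$;
\item $\mathrm{DIII}(n)$ with $n\ge8$ even or $n\ge17$ odd.
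\end{itemize}
In types EIII, EVI, EVII and EIX, the variety $\CC$ has respectively $7$, $3$, $3$ and $3$ irreducible components.
\end{main}

In section \ref{prelim}, we reduce the problem to nilpotent orbits and set up the tools. In section \ref{constr}, we construct components, among which are all the counterexamples. In section \ref{classif}, we show that there are no other counterexamples. This also lists the components for the exceptional types, for $\mathrm{AIII}(p,p+1)$, and for CII and DIII whenever \eqref{S} holds. Where \eqref{S} fails, we give families of components but not a complete list.

Some ideas come from elsewhere. In type AIII, $\XX$ parametrizes modules over the preprojective algebra of type $\tilde A_1$. Lusztig's varieties of \emph{nilpotent} modules are known to have components without a dense orbit, cf.\ \cite{GLS}, and our smallest example was suggested by the Kronecker cluster algebra, cf.\ \cite{La}. The point here is that some of them remain components once nilpotency is dropped. Lemma \ref{flag} is a dimension count in the style of \cite{Lu}. Lemma \ref{column} adapts the column removal of \cite{KP,Oh}, and Proposition \ref{stable} is modelled on the reflection functors of \cite{CH}.

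\tableofcontents

\section{Preliminaries}\label{prelim}
\subsection{Isolated elements}
For $x\in\pp\cap\NN$, the variety $Z(x)=\overline{K.(x,\pp^x)}$ is irreducible of dimension $\dim\pp$. These finitely many varieties cover $\CC\cap(\NN\times\pp)$.

\begin{defi}
We call $x$, or its orbit, \emph{isolated} if $Z(x)$ is an irreducible component of $\CC$. We set
\[
\nu(x)=\min_{y\in\pp^x}\dim\big(\pp^x/[\kk^x,y]\big),\qquad e(x,y)=\dim_{(x,y)}\CC-\dim\pp\quad\text{for }(x,y)\in\CC .
\]
\end{defi}
Thus $x$ is isolated if and only if $e(x,y)=0$ for generic $y\in\pp^x$. Equivalently,
\begin{equation}\label{nbhd}
\text{some point of $Z(x)$ has a neighbourhood in $\CC$ contained in $\NN\times\pp$.}
\end{equation}
Recall that $\dim\kk^x-\dim\pp^x=\dim\kk-\dim\pp$ \cite[Proposition 5]{KR}. Hence, for generic $y\in\pp^x$,
\begin{equation}\label{nu}
\nu(x)=\dim\kk^{x,y}-(\dim\kk-\dim\pp),
\end{equation}
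and this is the codimension of $K.(x,y)$ in $Z(x)$. The tangent space to $\XX$ at $(x,y)$ has dimension $\dim\pp+\nu(x)$ \cite[Lemma 4.3.1]{Bu2}. So $x$ belongs to a rigid pair if and only if $\nu(x)=0$, and it is then isolated.

\begin{lm}\label{levi}
The variety $\CC(s,n)$ is an irreducible component of $\CC$ if and only if $n$ is isolated in $\g_s$. Consequently, \eqref{S} holds if and only if $\nu(n)=0$ for every isolated element $n$ of every simple factor of a reduced $\pp$-Levi.
\end{lm}
\begin{proof}
Let $\Omega\subset\pp^s$ be the open set of elements whose adjoint action on $[\g,s]$ is invertible. The action map $K\times\Omega\to\pp$ is smooth. If $x\in\Omega$, then $[x,y]=0$ forces $y\in\pp^s$. So the pull-back of $\CC$ along this map is the product of $K$ with an open subset of $\CC(\g^s)=\cc_s^2\times\CC(\g_s)$. Comparing local dimensions gives
\[
e(t+n,t'+y)=\dim\cc_s+e_{\g_s}(n,y)
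\]
for generic $t,t'\in\cc_s$ and all $y\in\pp_s^n$. This proves the first assertion. For the second, note that commuting varieties are compatible with direct sums. Moreover, a simple factor of a reduced $\pp$-Levi is itself one, up to factors contained in $\kk$.
\end{proof}

A simple symmetric Lie algebra with $\pp\neq0$ and $\CC$ irreducible has no isolated element. Reduced $\pp$-Levi are read off Satake diagrams \cite[\S2.1]{Bu2}. Up to factors of type 0, AII or $(\sln_2,\so_2)$, and factors contained in $\kk$, those of $\mathrm{AIII}(p,q)$, $\mathrm{CII}(p,q)$ and $\mathrm{DIII}(n)$ are respectively $\mathrm{AIII}(p-k,q-k)$, $\mathrm{CII}(p-k,q-k)$ and $\mathrm{DIII}(n-2k)$.

We recall two known facts, cf.\ \cite[Proposition 2.2.3]{Bu2} and \cite[\S1]{PY}.
\begin{lm}\label{known}
(i) An isolated element $x$ is $\pp$-distinguished, i.e.\ $\pp^x\subset\NN$. It is not a limit of non-nilpotent elements $z\in\pp$ with $\dim\pp^z=\dim\pp^x$.\\
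(ii) If $x$ is even, then $Z(x)\subset\CC_0$.
\end{lm}

\subsection{A dimension estimate}
A cocharacter of $K$ defines parabolic subgroups. Let $\qf=\lf\oplus\uf$ be the corresponding subalgebra of $\g$ and $Q$ the corresponding subgroup of $K$.

\begin{lm}\label{flag}
Let $(x,y)\in\CC\cap\qf^2$, with projection $(\bar x,\bar y)\in\CC(\lf)$. Let $f$ be the dimension of $\{kQ\mid x,y\in k.\qf\}$ at the base point of $K/Q$. Then $e(x,y)\ge e_{\lf}(\bar x,\bar y)-f$.
\end{lm}
\begin{proof}
The set $\CC\cap\qf^2$ is cut out of $\CC(\lf)\times(\uf\cap\pp)^2$ by $\dim(\uf\cap\kk)=\dim K/Q$ equations. Also $\dim\pp=\dim(\lf\cap\pp)+2\dim(\uf\cap\pp)$. So $K\times^Q(\CC\cap\qf^2)$ has dimension at least $\dim\pp+e_\lf(\bar x,\bar y)$ at $[1,(x,y)]$. The fibre of its map to $\CC$ has dimension $f$ at that point.
\end{proof}

\subsection{Classical types and $ab$-diagrams}\label{diagrams}
In types AIII, CII and DIII, $\g$ acts on a graded space $V=V_a\oplus V_b$, and $\pp$ consists of the odd elements of $\g$.
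\begin{itemize}
\item In type AIII, we take $\g=\gl(V)$, which does not change $\XX$.
\item In type CII, $V$ carries a symplectic form $(\,,)$ with $V_a\perp V_b$.
\item In type DIII, $V$ carries a symmetric form $(\,,)$ for which $V_a$ and $V_b$ are Lagrangian.
\end{itemize}
We freely exchange the letters $a$ and $b$.

Nilpotent orbits are classified by $ab$-diagrams \cite{Oh}. A row records the letters of a homogeneous Jordan chain $v,xv,x^2v,\dots$. In types CII and DIII, rows come in pairs $R\oplus R^*$. The two rows of a pair are identical for odd lengths in type CII and for even lengths in type DIII; otherwise they have opposite letters. Let $m_i$ be the number of rows (type AIII), or of pairs of rows, of length $i$, and let $\ell$ be the largest length.

By \cite{PT,Bu1}, $x$ is $\pp$-distinguished exactly in the following cases.
\begin{itemize}
\item AIII: rows of equal length are identical.
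\item CII: rows of equal odd length are identical, and $m_i\le1$ for $i$ even.
\item DIII: rows of equal even length are identical, and $m_i\le1$ for $i$ odd.
\end{itemize}

\begin{defi}
A $\pp$-distinguished diagram is \emph{admissible} if $m_i\ge1$ for all $i\le\ell$. We then denote it by $[m_1,\dots,m_\ell]$. It is \emph{uniform} if
\begin{itemize}
\item in type AIII, all rows end with the same letter or all rows start with the same letter;
\item in type CII, all rows of odd length end with the same letter;
\item in type DIII, all rows of even length end with the same letter.
\end{itemize}
An admissible diagram which is not uniform is called \emph{mixed}.
\end{defi}

\begin{lm}\label{adm}
The diagram of an isolated element is admissible.
\end{lm}
\begin{proof}
Suppose that $m_i=0$ with $i<\ell$. Deform each row $R=\K[t]/(t^j)$ with $j>i$ into $\K[t]/(t^{j-2}(t^2-\epsilon))$, and deform $R^*$ dually. We get elements $x_\epsilon\in\pp$, non-nilpotent for $\epsilon\ne0$. As $m_i=0$, the polynomials attached to the rows are totally ordered by divisibility, so $\dim\gl(V)^{x_\epsilon}$ is constant. The same then holds for its direct summand $\pp^{x_\epsilon}$, and Lemma \ref{known} applies.
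\end{proof}

\begin{lm}\label{list}
(i) In $\mathrm{CII}(p,q)$ with $p\le4$, an admissible diagram is one of the following:
\begin{itemize}
\item a uniform diagram $[k]$, $[k,1]$, $[k,1,m]$ or $[k,1,1,1]$, and then $p<q$;
\item a mixed diagram $[k,1,1]$, and then $(p,q)=(3,k+2)$;
\item a mixed diagram $[1,1,2]$, and then $(p,q)=(4,5)$.
\end{itemize}
(ii) In $\mathrm{DIII}(n)$ with $n\le6$ or with $n\le15$ odd, an admissible diagram is $[1]$, $[1,m]$, $[1,1,1]$ or $[1,1,1,1,1]$. Only the last one can be mixed.
\end{lm}
\begin{proof}
(i) We have $p\ge\sum m_i\lfloor i/2\rfloor$, strictly so for mixed diagrams. This bound is at least $6$ if $\ell\ge5$, and equals $3+m_3$ if $\ell=4$. A mixed diagram $[k,1,m]$ has $\{p,q\}=\{2m+1,m+k+1\}$.\\
(ii) This follows from $n=\sum im_i$, where $m_i=1$ for odd $i\le\ell$.
\end{proof}

Let $x$ be $\pp$-distinguished of type CII or DIII. Write $E=\ker x=E_a\oplus E_b=\bigoplus E_i$, where $E_i$ is spanned by the last boxes of the rows of length $i$. The blocks of $y\in\pp^x$ going from shorter to longer rows can be chosen freely. They determine the opposite blocks, which vanish on $E$. The diagonal blocks vanish on $E$ because $x$ is $\pp$-distinguished. Therefore
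\begin{equation}\label{onE}
\text{the restrictions $y_{|E}$, $y\in\pp^x$, are exactly the odd maps with $yE_i\subset\textstyle\bigoplus_{j>i}E_j$ for all $i$.}
\end{equation}

For a nilpotent $x\ne0$, let $x'$ be the operator induced on $V'=V/\ker x$. Its diagram is obtained by erasing the last box of each row. In types CII and DIII, we endow $V'$ with the form induced by $(xv,w)$; this exchanges the two types. In all three types we get a symmetric Lie algebra $\g'=\kk'\oplus\pp'$ with $x'\in\pp'$.

\begin{lm}\label{column}
(i) In types CII and DIII, if $x$ is isolated then so is $x'$.\\
(ii) In all three types, $\nu(x)\ge\nu(x')$.\\
(iii) In type CII, equality holds in (ii) if, for generic $y\in\pp^x$,
\begin{equation}\tag{$*$}\label{star}
\text{$E$ has no non-zero symmetric form making $E_a$, $E_b$ isotropic and $y$ skew-adjoint.}
\end{equation}
\end{lm}
\begin{proof}
Consider first types CII and DIII. For an even surjection $B:V\to V'$, define $B^*$ by $(B^*v',w)=(v',Bw)$. Then $B^*B\in\pp$ and $BB^*\in\pp'$, and these operators are simultaneously nilpotent. The projection $\pi:V\to V'$ gives $x$ and $x'$. The map $B\mapsto BB^*$ is smooth, since it amounts to pulling back a non-degenerate form along the injection $B^*$.

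Let $\eta\in\g'$ commute with $BB^*$. For $\xi\in\g$, the equation $B\xi=\eta B$ is equivalent to $\xi B^*=B^*\eta$, and it implies $[B^*B,\xi]=0$. It prescribes $\xi$ on $\im B^*$, and $[BB^*,\eta]=0$ says that the prescribed map is skew-adjoint there. So the solutions $\xi$ form a non-empty affine space of constant dimension. The same holds if parities are imposed on $\eta$ and $\xi$.

(i) It follows that $(B,y,y')\mapsto(BB^*,y')$ is a smooth map, hence an open one, from
\[
\{(B,y,y')\mid B\text{ an even surjection},\ y\in\pp,\ y'\in\pp',\ By=y'B\}
\]
to $\CC(\g')$. If $x'$ is not isolated, each $(x',y')$ is a limit of commuting pairs whose first entry is not nilpotent. Hence so is each $(x,y)$, and we conclude by \eqref{nbhd}.

(ii) Taking $B=\pi$ shows that $\g^x\to\g'^{x'}$ is onto. In type AIII, this is clear from the Jordan form. So $\pp^x/[\kk^x,y]$ maps onto $\pp'^{x'}/[\kk'^{x'},y']$.

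(iii) The kernel of $\g^x\to\g'^{x'}$ is $S^2E\subset S^2V=\g$. Condition \eqref{star} means that $\ad y:S^2E_a\oplus S^2E_b\to E_a\otimes E_b$ is onto. The surjection in (ii) is then bijective.
\end{proof}

\section{Construction of isolated elements}\label{constr}
\subsection{Uniform diagrams}
\begin{lm}\label{crit}
Let $(x,y)\in\CC$, in type AIII, CII or DIII, and let $\rho$ be an integer. Assume that
\begin{itemize}
\item[(a)] $sx+ty$ has rank at least $\rho$ on $V_b$ for all $(s,t)\ne(0,0)$;
\item[(b)] $x_1$ has rank at most $\rho$ on $V_b$ for all $(x_1,y_1)\in\CC$ near $(x,y)$.
\end{itemize}
Then $x$ is nilpotent and isolated.
\end{lm}
\begin{proof}
Condition (a) is open, since $\mathbb P^1$ is complete. Let $(x_1,y_1)$ be near $(x,y)$. Applying (b) to $(x_1+ty_1,y_1)$ for generic $t$, we see that all the $sx_1+ty_1$, $(s,t)\ne(0,0)$, have rank exactly $\rho$ on $V_b$.

Suppose that $x_1$ is not nilpotent. Its Fitting decomposition $V=V^0\oplus V^1$ is graded and $y_1$-stable, and $x_1:V^1_b\to V^1_a$ is an isomorphism of non-zero spaces. Some $y_1-cx_1$ is then singular on $V^1_b$, so its rank on $V_b$ is below the generic one. This is a contradiction, and \eqref{nbhd} holds.
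\end{proof}

Given $m_1,\dots,m_\ell\ge1$, put $v_j=m_{\ell-j}+\dots+m_\ell$ for $0\le j<\ell$. Let $N=\bigoplus N_j$, where $N_j$ is the space of polynomials in $t$ of degree $<v_j$. Let $x:N_j\to N_{j+1}$ be the inclusion and $y:N_j\to N_{j+1}$ the multiplication by $t$, both being zero on $N_{\ell-1}$. Give the $N_j$ alternating letters, ending with $a$.

Then $[x,y]=0$, and $x$ has $m_i$ rows of length $i$, all ending with $a$. Every $sx+ty$ with $(s,t)\neq(0,0)$ has kernel $N_{\ell-1}$. If all $m_i$ equal $1$, then $N=\K[X,Y]/(X,Y)^\ell$, with $x=X$ and $y=Y$.

\begin{thm}\label{uniform}
In types AIII, CII and DIII, every element $x$ with a uniform diagram is isolated. In type CII, we have moreover $\nu(x)=\nu(x')$ if $x\ne0$.
\end{thm}
\begin{proof}
Up to transposition and exchange of letters, $x$ is realized on $V=N$ in type AIII, and on $V=N\oplus N^*$ in the other types. Let $\rho$ be the rank of $x$ on $V_b$. Condition (a) holds for the above $y$, hence for generic $y\in\pp^x$. In type AIII, (b) is trivial because $\rho=\dim V_b$.

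In the other types, we use the following observation. \emph{A skew form $u$ admitting a cyclic self-adjoint operator $B$ is zero.} Indeed, $u(B^iv,B^jv)=u(v,B^{i+j}v)=-u(v,B^{i+j}v)$.

Suppose that (b) fails for generic $y$. Then there is a formal curve $(x_\tau,y_\tau)$ in $\CC$ through $(x,y)$ along which the rank increases. The operator $y_\tau$ is skew-adjoint for the form $\phi_\tau(v,w)=(x_\tau v,w)$.

\emph{Type DIII.} On $V_b[[\tau]]$, the form $\phi_\tau$ is skew and $y_\tau^2$ is self-adjoint. Split this module orthogonally into a part on which $\phi_\tau$ is unimodular and a part which specializes to $E_b$. The leading coefficient of $\phi_\tau$ on the second part is a non-zero skew form on $E_b$ for which $y^2$ is self-adjoint. Now $E_b$ consists of one line in each $E_i$ with $i$ odd, and $0\ne E_i\subset E_a$ for $i$ even, $i\le\ell$. By \eqref{onE}, $y^2$ is cyclic on $E_b$. This is a contradiction.

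\emph{Type CII.} A graded splitting of $V[[\tau]]$ yields in the same way a form violating \eqref{star}. So both assertions follow from \eqref{star}, which we now prove. Here $E_b$ consists of one line in each $E_i$ with $i$ even, and $0\ne E_i\subset E_a$ for $i$ odd, $i\le\ell$. By \eqref{onE}, $yE_a=E_b$ and $y^2$ is cyclic on $E_b$. Let $u$ be a symmetric form on $E$ making $E_a$, $E_b$ isotropic and $y$ skew-adjoint. For $v,w\in E_a$, we have $u(yv,w)=-u(yw,v)$. Hence $(yv,yw)\mapsto u(yv,w)$ is a well-defined skew form on $E_b$, and $y^2$ is self-adjoint for it. It vanishes, so $u=0$.
\end{proof}

\begin{cor}
For $p<q$, the commuting variety of $\mathrm{AIII}(p,q)$ has at least $1+2\sum_{m=1}^pP(m,q-p)$ irreducible components, where $P(m,d)$ is the number of partitions of $m$ into at most $d$ parts.
\end{cor}
\begin{proof}
In $\mathrm{AIII}(m,m+d)$, uniform diagrams whose rows end with the same letter correspond to partitions $(v_j)$ of $2m+d$ into distinct parts with alternating sum $d$. Sylvester's bijection \cite{Be} matches these with the partitions of $2m+d$ into $d$ odd parts, so there are $P(m,d)$ of them. Transposition doubles this number when $m\ge1$. Now apply Lemma \ref{levi}.
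\end{proof}

\subsection{Computation of some $\nu(x)$}
\begin{prop}\label{pos}
One has $\nu(x)>0$ for the following uniform diagrams:\\
(i) $[1,2,1]$ in $\mathrm{AIII}(3,5)$, $[1,2,2]$ in $\mathrm{AIII}(4,7)$, and $[k,1,2,1]$ in $\mathrm{AIII}(5,7+k)$ for $k\ge1$;\\
(ii) $[1,2,1]$ in $\mathrm{DIII}(8)$ and $[1,2,1,1,1]$ in $\mathrm{DIII}(17)$.
\end{prop}
\begin{proof}
We may assume that $x$ is as in the proof of Theorem \ref{uniform}.

(i) In the first two cases, $(v_0,v_1,v_2)$ is $(1,3,4)$, resp.\ $(2,4,5)$. Let $y\in\pp^x$. Since $E=\ker x\subset V_a$, we have $yE=0$. Since $xV_b\subset E$, it follows that $yV_b\subset E$. So $\kk^{x,y}$ contains the identity and $\Hom(V_a/E,E)$, and $\dim\kk^{x,y}\ge1+v_0v_2=5$, resp.\ $11$. But $\dim\kk-\dim\pp=(q-p)^2=4$, resp.\ $9$, and \eqref{nu} applies. The third case follows from the first by Lemma \ref{column}(ii).

(ii) Put $\bar V=\ker x^2/(\ker x^2\cap\im x^2)$. Every $z\in\pp^x$ induces a skew form $(zv,w)$ on the six-dimensional space $\bar V_b$. Let $P_y(t)$ be the Pfaffian of the form attached to $y+tx$. Conjugating $y$ by $K^x$ multiplies $P_y$ by a scalar.

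Suppose that $\nu(x)=0$. Then a generic $y$ is $K^x$-conjugate to $y+cx$ for almost all $c$. So $P_y(t+c)$ is proportional to $P_y(t)$, and $P_y$ is constant. By density, $P_y$ is constant for every $y\in\pp^x$.

Now write $V$ as the orthogonal sum of $N\oplus N^*$, where $N=\K[X,Y]/(X,Y)^\ell$, and of a pair of rows of length two on which we set $y=0$. The second summand contributes a factor $t$ to $P_y$. The first one contributes $\pm\det(y+tx:\bar N_b\to\bar N_a)$. This is not zero, since $y$ maps the basis $Y^{\ell-2},XY^{\ell-3}$ of $\bar N_b$ to the basis $Y^{\ell-1},XY^{\ell-2}$ of $\bar N_a$. So $P_y$ is not constant, a contradiction.
\end{proof}

\begin{prop}\label{zero}
One has $\nu(x)=0$ for the uniform diagrams $[1,m]$ and $[1,\dots,1]$ of type DIII, and for the uniform diagrams $[k]$, $[k,1]$, $[k,1,m]$ and $[k,1,1,1]$ of type CII.
\end{prop}
\begin{proof}
For $[1,m]$, the variety $Z(x)$ is the space of pairs of skew forms on $\K^{2m+1}$. It has a dense $\GL_{2m+1}$-orbit, by the classification of skew pencils \cite{Th}.

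For $[1,\dots,1]$, take $V=N\oplus N^*$ with $N=\K[X,Y]/(X,Y)^\ell$, so that $\g=\End N\oplus\Lambda^2N^*\oplus\Lambda^2N$. We compute the contribution of each summand to $\kk^{x,y}$.
\begin{itemize}
\item $\End N$ contributes the multiplications by even elements of $N$.
\item $\Lambda^2N^*$ contributes the forms $(g,h)\mapsto\lambda\big(g(-X,-Y)h\big)$, where $\lambda\in N^*$ vanishes on even elements.
\item $\Lambda^2N$ contributes nothing. Indeed, $N^*$ is generated by the evaluations of $N_{\ell-1}$ at points of $\K^2$, and each of them is killed by a non-zero linear form. So any homomorphism $N^*\to N$ has its image in $N_{\ell-1}$, and $(\Lambda^2N)^{x,y}\subset\Lambda^2N_{\ell-1}\subset\pp$.
\end{itemize}
Hence $\dim\kk^{x,y}=\dim N=n=\dim\kk-\dim\pp$.

In type CII, $\pp=0$ for $[k]$, and the other cases follow from $\nu(x)=\nu(x')$.
\end{proof}

\subsection{A mixed family of type CII}\label{nets}
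Let $r\in\{3,5\}$, $\dim V_a=2r$ and $\dim V_b=2q\ge2r$. Choose a Lagrangian subspace $\Lambda\subset V_a$ and put $U=V_a/\Lambda$. A pair $(x,y)\in\pp^2$ vanishing on $\Lambda$ is the same as a linear map $\xi:U\otimes\K^2\to V_b$. Both $x$ and $y$ then map $V_b$ into $\Lambda$. Let $\omega_\xi$ be the pull-back by $\xi$ of the symplectic form. Then $[x,y]=0$ if and only if $\omega_\xi$ lies in the summand $\Lambda^2U^*\otimes S^2(\K^2)^*$ of $\Lambda^2(U\otimes\K^2)^*$. In this case, $\omega_\xi$ is the net of skew forms $(z_1u,z_2u')$ on $U$, where $z_1,z_2$ run through the pencil spanned by $x$ and $y$.

Call a net \emph{good} if it is non-degenerate on $U\otimes\K^2$ and all its members indexed by $S^2\K^2\setminus\{0\}$ have rank $r-1$. This is an open condition. It is satisfied by the irreducible representation $S^2\K^2=\sln_2\to\so(U)$. Indeed, each non-zero element of $\sln_2$ has a one-dimensional kernel on $U$. Moreover, the form on $U\otimes\K^2$ is given by the mixed Casimir operator, whose eigenvalues are proportional to $r-1$ and $-(r+1)$.

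By Witt's theorem, each good net comes from a single $\Sp(V_b)$-orbit of maps $\xi$. The corresponding $x$ has the mixed diagram $[q-\frac{r+1}2,1,\frac{r-1}2]$, with odd rows $aba$ and $b$. Let $\Sigma$ be the irreducible set of pairs obtained from all $\Lambda$ and all good nets. Since $\Lambda=\ker x\cap V_a$, we have
\[
\dim\Sigma=\tfrac{r(r+1)}2+\Big(4rq-\tfrac{r(r+1)}2\Big)=\dim\pp .
\]
So $\Sigma$ is dense in $Z(x)$, and $\nu(x)$ is the codimension of a generic $\GL(U)$-orbit of nets.

\begin{prop}\label{exotic}
(i) The mixed diagram $[q-2,1,1]$ of $\mathrm{CII}(3,q)$ satisfies $\nu(x)=0$.\\
(ii) For $q\ge5$, the mixed diagram $[q-3,1,2]$ of $\mathrm{CII}(5,q)$ is isolated and satisfies $\nu(x)\ge5$.
\end{prop}
\begin{proof}
For $r=3$, the map $\GL(U)\to\GL(\Lambda^2U^*)$ is onto, so generic nets are conjugate. For $r=5$, we get $\nu(x)\ge30-25$. It remains to prove that $x$ is isolated when $r=5$.

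Endow $V_a\oplus V_a=V_a\otimes\K^2$ with the symmetric form obtained as the product of the two symplectic forms. For $(x_1,y_1)\in\CC$, the map $\gamma=(x_1,y_1):V_b\to V_a\oplus V_a$ has an isotropic image. Hence $(\ker\gamma)^\perp=x_1V_a+y_1V_a$ has dimension at most $\dim V_a$. Let $\CC^\circ$ be the open set where the symplectic form has rank $\dim V_a$ on this space.

On $\CC^\circ$, the subspace $\ker\gamma\subset V_b$ is non-degenerate and $\im\gamma$ is Lagrangian. So the parity of $\dim\big(\im\gamma\cap(V_a\oplus0)\big)$ is locally constant on $\CC^\circ$. We have $\Sigma\subset\CC^\circ$, and on $\Sigma$ the parity is odd because $\im\gamma=\Lambda\oplus\Lambda$. Thus the following properties hold on a neighbourhood of $\Sigma$:
\begin{itemize}
\item[(1)] the pair lies in $\CC^\circ$ and its parity is odd;
\item[(2)] $z_1z_2$ has rank at least $4$ on $V_a$, for all non-trivial linear combinations $z_1,z_2$ of $x_1,y_1$.
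\end{itemize}

Suppose that $x$ is not isolated. Then (1) and (2) hold at a generic point $(x_1,y_1)$ of a component $\CC(s,n)$ with $s\ne0$. Factors of type AII have no isolated element. By Lemma \ref{levi}, there is therefore an orthogonal decomposition $V=V^0\oplus P_1\oplus\dots\oplus P_k$ with $k\ge1$ and the following properties. Each $P_j$ has graded dimension $(2,2)$, and $y_1=c_jx_1$ on it, with $x_1$ invertible. On $V^0$, the pair is a generic point of $Z(n)$, with $n$ isolated.

Each $P_j$ has even parity, so the pair on $V^0$ satisfies (1). Removing $\ker\gamma$ from $V^0$ leaves a non-zero space $V^1$ of type $\mathrm{CII}(5-k,5-k)$. The restriction of $n$ to $V^1$ is isolated, by \eqref{nbhd}. Lemmas \ref{adm} and \ref{list} now force $k=2$, with the mixed diagram $[1,1,1]$ on $V^1$. By the case $r=3$, every $z_1z_2$ has rank at most $2$ on $V^1$. For $z_j=y_1-c_jx_1$, the product $z_1z_2$ also vanishes on $P_1\oplus P_2$. This contradicts (2).
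\end{proof}

\section{Consequences for the commuting variety}\label{classif}
\subsection{Type AIII}
Put $W=V_b\oplus V_b$. As in \cite[\S4]{PY}, we encode $(x,y)\in\pp^2$ by two maps
\[
\alpha=(x,y):V_a\to W,\qquad \beta=(y,-x):W\to V_a .
\]
The equations of $\XX$ are $\beta\alpha=0$ and $\lambda(\alpha\beta)=0$, where $\lambda:\End W\to\End V_b$ is the sum of the two diagonal blocks.

\begin{prop}\label{defect1}
For $p\ge1$, the isolated orbits of $\mathrm{AIII}(p,p+1)$ are the two uniform diagrams $[1,p]$, and they satisfy $\nu=0$. Thus \eqref{S} holds and $\CC$ has $2p+1$ irreducible components.
\end{prop}
\begin{proof}
Let $\dim V_a=p+1$, let $x$ be isolated, and let $y\in\pp^x$ be generic. Since $\beta\alpha=0$ and $\dim W=2p$, we cannot have both $\alpha$ injective and $\beta$ surjective. Up to transposition, $\ker\alpha\ne0$.

Apply Lemma \ref{flag} to the stabilizer of a line in $\ker\alpha$. Then $f=\dim\ker\alpha-1$. The commuting variety of $\lf$ is that of $\mathrm{AIII}(p,p)$, which is irreducible \cite[\S3]{PY}, so $e_\lf=p$ at each of its points. As $e(x,y)=0$, we get $\dim\ker\alpha\ge p+1$, that is, $\alpha=0$.

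Hence $Z(x)=\Hom(V_b,V_a)^2$. This space has a dense $K$-orbit, by Kronecker's classification of pencils. The last assertion follows from Lemma \ref{levi}.
\end{proof}

\begin{prop}\label{stable}
Let $q\ge2p$. If \eqref{S} holds for $\mathrm{AIII}(j,p)$ for all $j\le p$, then it holds for $\mathrm{AIII}(p,q)$.
\end{prop}
\begin{proof}
Let $\dim V_b=p$. For $0\le j\le2p$, let $\mathcal G_j$ be the scheme of pairs $(L,T)$, where $L\subset W$ has dimension $j$, $T\in\Hom(W/L,L)$ and $\lambda(T)=0$. When $\dim V_a=j$, the open part of $\XX$ where $\alpha$ is injective is a $\GL(V_a)$-torsor over $\mathcal G_j$. When $\dim V_a=2p-j$, so is the open part where $\beta$ is surjective. One of $j$ and $2p-j$ is at most $p$, so every $\mathcal G_j$ is generically reduced.

Now let $\dim V_a=q$, and consider the open subscheme of $\XX$ where $\im\alpha=\ker\beta$. On it, $L=\im\alpha$ is a subbundle, and $(\alpha,\beta)\mapsto(L,\alpha\beta)$ is a morphism to $\bigsqcup_j\mathcal G_j$. This morphism is smooth, because $\alpha$ is onto $L$. It remains to see that this open subscheme is dense.

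Given $(\alpha,\beta)\in\CC$, choose $L$ with $\im\alpha\subset L\subset\ker\beta$. As $q\ge2p$, there is a surjection $V_a/\im\beta\to L$. Adding a generic multiple of it to $\alpha$ makes $\alpha$ onto $L$. There is then an injection $W/L\to\ker\alpha$, and adding a generic multiple of it to $\beta$ gives $\ker\beta=L$. Neither step changes $\alpha\beta$ or $\beta\alpha$.
\end{proof}

\subsection{Types CII and DIII}
\begin{lm}\label{nonisol}
The following mixed diagrams are not isolated: $[1,1,2]$ in $\mathrm{CII}(4,5)$, $[1,1,1,1]$ in $\mathrm{CII}(5,5)$, and $[1,1,1,1,1]$ in $\mathrm{DIII}(15)$.
\end{lm}
\begin{proof}
Let $y\in\pp^x$ be generic. We use \eqref{onE} throughout.

In the first case, the rows are $aba$ (four times), $ab$, $ba$, $b$, $b$. Then $\dim E_b=3$ and $yE_a=0$. Choose $v\in E_1$ such that $yv$ has a non-zero component in $E_2$. After changing the Jordan basis, $v$ is a row $b$ and $yv$ is the last box of the row $ba$. The plane $U=\langle v,yv\rangle$ is isotropic and stable under $x$ and $y$. We apply Lemma \ref{flag} to its stabilizer.

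We have $\lf=\gl(U)\oplus\spn(U^\perp/U)$, of type $\mathrm{AIII}(1,1)\oplus\mathrm{CII}(3,4)$. The first summand contributes $1$ to $e_\lf$. On the second one, $\bar x$ has partition $(3^4,1^2)$ and is even, so this summand contributes $3$ by Lemma \ref{known}(ii). A stable graded plane near $U$ has the form $\langle v',yv'\rangle$ with $v'\in V_b\cap\ker(x-ty)$ and $t$ near $0$. These kernels have dimension at most $3$, so $f\le1+2$. Hence $e(x,y)\ge4-3>0$.

In the second case, the rows are $abab$, $baba$, $aba$, $aba$, $ab$, $ba$, $b$, $b$. The space $U=V_b\cap\ker x\cap\ker y$ is the line spanned by the last box of $abab$. Its stabilizer has $f=0$, and $x$ induces the mixed diagram $[1,1,2]$ on $U^\perp/U$. By the first case and Lemma \ref{flag}, $e(x,y)>0$.

The third case follows from the second by Lemma \ref{column}(i).
\end{proof}

Combining this with Lemmas \ref{adm} and \ref{list} and Propositions \ref{zero} and \ref{exotic}(i), we obtain the following.

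\begin{prop}\label{small}
(i) In $\mathrm{CII}(p,q)$ with $p\le4$, the isolated orbits are given by the uniform diagrams and the mixed diagrams $[k,1,1]$.\\
(ii) In $\mathrm{DIII}(n)$ with $n\le6$ or with $n\le15$ odd, they are given by the uniform diagrams.\\
All these orbits satisfy $\nu=0$.
\end{prop}

\subsection{Exceptional types}
By Lemma \ref{known}, isolated orbits are $\pp$-distinguished and not even. Table \ref{exc} of the appendix recalls the list of such orbits.

\begin{prop}\label{excep}
In types EIII, EVI, EVII, EIX and FII, the isolated orbits are those marked ``yes'' in table \ref{exc}. They all satisfy $\nu=0$.
\end{prop}
\begin{proof}
Let $z=s+n\in\pp$ with $s\neq0$. The nilpotent elements of $\overline{\K^*K.z}$ form a hypersurface in it. So this closure contains a nilpotent $K$-orbit of dimension $\dim K.z$, which is not isolated by Lemma \ref{known}(i). It lies in the adjoint orbit induced from $(\g^s,n)$, cf.\ \cite{Bo}. We use the following choices.
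\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Type & non-compact factor of $\g_s$ & $n$ & $2\dim K.z$ & induced orbit\\\hline
EIII & $\mathrm{AIII}(1,5)$ & $(2,1^4)$ & 52 & $A_3$\\
EVI & $(\so_{10},\so_7\oplus\so_3)$ & $(2^2,1^6)$ & 98 & $A_3+A_2$\\
EVI & $\mathrm{DIII}(6)$ & $(3^2,2^2,1^2)$ & 106 & $D_5(a_1)$\\
EIX & $(\so_{14},\so_{11}\oplus\so_3)$ & $(2^2,1^{10})$ & 178 & $A_3+A_2$\\
EIX & EVII & $A_2+A_1$ & 190 & $D_5(a_1)$\\\hline
\end{tabular}
\end{center}
The dimension identifies the induced orbit, except in the third line. There, by transitivity of induction, it is the Richardson orbit of a Levi subalgebra of type $A_4$, which is $D_5(a_1)$ \cite{GE}. This disposes of the orbits marked ``no''.

Non-trivial rigid pairs exist in types EVII and FII \cite[Proposition 3.3.1]{Bu2}. They also exist in types EVI and EIX: the pairs of \cite[Theorem 5.1]{PY} are rigid, cf.\ the remarks ending \cite[\S3.3]{Bu2}. Their orbits are isolated, and in each of these four types only one candidate remains up to automorphism.

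We are left with type EIII, where $\dim\kk-\dim\pp=14$. For $2A_1$, the variety $Z(x)$ is the sum of two copies of a half-spin module. The generic stabilizer in $\kk=\so_{10}\oplus\tf_1$ is of type $G_2$, cf.\ the case of $\mathrm{Spin}_{10}\times\GL_2$ in \cite[\S5]{SK}. So $\nu=0$.

For $A_2+A_1$, take $N=\K[X,Y]/(X,Y)^3$ and write $\mathfrak e_6=\sln(N)\oplus\sln_2\oplus(\Lambda^3N\otimes\K^2)$. The element of $\mathrm{SL}(N)$ equal to $-1$ on $N_a$ and to $1$ on $N_b$ defines an involution with
\[
\kk=\mathfrak s\big(\gl(N_a)\oplus\gl(N_b)\big)\oplus\sln_2\oplus\big((\Lambda^2N_a\otimes N_b)\otimes\K^2\big).
\]
This has dimension $46$, so the type is EIII. The element $x=X$ is of type $A_2+A_1$. With $y=Y$, the first two summands contribute $3+3$ to $\dim\kk^{x,y}$. Next,
\[
\Lambda^2N_a\otimes N_b=(N_0\otimes N_1\otimes N_2)\oplus(N_1\otimes\Lambda^2N_2),
\]
and these two summands have different degrees. The first has no invariants, as is seen by projecting the action onto $\Lambda^2N_1\otimes N_2$. The invariants of the second form the kernel of the surjection $N_1\otimes\Lambda^2N_2\to\Hom(N_1,\Lambda^3N_2)$, which has dimension $4$. Thus $\dim\kk^{x,y}=6+2\cdot4=14$ and $\nu=0$.
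\end{proof}

\subsection{Proof of the Main Theorem}
\emph{Failure of \eqref{S}.} Theorem \ref{uniform} and Propositions \ref{pos} and \ref{exotic}(ii) provide isolated elements with $\nu>0$ in
\[
\mathrm{AIII}(3,5),\quad\mathrm{AIII}(4,7),\quad\mathrm{AIII}(5,q)\ (q\ge8),\quad\mathrm{CII}(5,q)\ (q\ge5),\quad\mathrm{DIII}(8),\quad\mathrm{DIII}(17).
\]
Each symmetric Lie algebra listed in the theorem has one of these as a factor of a reduced $\pp$-Levi. So \eqref{S} fails for it, by Lemma \ref{levi}.

\emph{Validity of \eqref{S}.} If $\CC$ is irreducible, there is nothing to prove. This covers $\mathrm{AIII}(p,p)$, while $\mathrm{AIII}(p,p+1)$ is Proposition \ref{defect1}. If $j\le p\le4$, then $p\le j+1$ or $p\ge2j$. So Proposition \ref{stable} and induction on $p+q$ give \eqref{S} for $p\le4$, $q\ge2p$.

The remaining cases of types CII and DIII follow from Proposition \ref{small} and Lemma \ref{levi}. For the exceptional types, the non-compact factors of proper reduced $\pp$-Levi having a reducible commuting variety are $\mathrm{AIII}(1,5)$ in EIII, $\mathrm{DIII}(6)$ in EVI, and EVII in EIX. We conclude by Proposition \ref{excep}.

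\emph{Number of components.} By Lemma \ref{levi}, type EVII has $1+2$ components. Each of the three factors above has two isolated orbits, exchanged by any automorphism acting as $-1$ on the centre of $\kk_s$.

In type EIII, these two orbits lie in different $K$-submodules of $\pp$. This gives $1+2+4$ components.

In types EVI and EIX, we may take $s=e_\beta+e_{-\beta}$, where $\beta$ is a weight in $\pp$ of a maximal torus of $K$. The Weyl group of $K$ contains $-1$. A suitable representative of it stabilizes $\K s$ and acts as $-1$ on the centre of $\kk_s$. So the two orbits give the same component, and there are $1+1+1$ components. \qed

\begin{remark}
For arbitrary parameters, Lemmas \ref{levi} and \ref{adm} and Theorem \ref{uniform} reduce the description of all components of $\CC$ to deciding which mixed diagrams are isolated. We have not solved this problem in general. The answer depends on the multiplicities: in type CII, the mixed diagram $[k,1,2]$ is isolated for $k\ge2$, but not for $k=1$.
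\end{remark}

\section*{Appendix: Non-even $\pp$-distinguished orbits}
\addcontentsline{toc}{section}{Appendix: Non-even $\pp$-distinguished orbits}
The first four columns of table \ref{exc} are extracted from the tables of \cite{Dj} and \cite{PT}. When a line contains two orbits, they are exchanged by any automorphism of $(\g,\kk)$ acting as $-1$ on the centre of $\kk$. For the lines marked ``no'', the listed $K$-orbits make up the whole intersection of $\pp$ with the adjoint orbit. The last column is Proposition \ref{excep}.

\begin{table}[h]
\centering
\caption{\label{exc}Non-even $\pp$-distinguished orbits in the reducible exceptional cases}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
Type & adjoint orbit & $\pp$-distinguished $K$-orbits & $\dim K.x$ & isolated?\\\hline
EIII & $2A_1$ & 2 & 16 & yes\\
 & $A_2+A_1$ & 2 & 23 & yes\\
 & $A_3$ & 2 & 26 & no\\\hline
EVI & $A_3+A_2$ & 1 & 49 & no\\
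 & $A_4+A_1$ & 1 & 52 & yes\\
 & $D_5(a_1)$ & 1 & 53 & no\\\hline
EVII & $A_2+A_1$ & 2 & 38 & yes\\\hline
EIX & $A_3+A_2$ & 1 & 89 & no\\
 & $A_4+A_1$ & 1 & 94 & yes\\
 & $D_5(a_1)$ & 1 & 95 & no\\\hline
FII & $\tilde A_1$ & 1 & 11 & yes\\\hline
\end{tabular}
\end{table}

\end{document}
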